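\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\fun}{fun}

\title{Greedy class splitting and the maximum functionality of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of magnitude of the largest functionality of a graph with $n$ vertices. Dvo\v{r}\'ak, Folwarczn\'y, Opler, Pudl\'ak, \v{S}\'amal and Vu placed this value between $\Omega(\sqrt n)$ and $O(\sqrt{n\log n})$. We close the gap by proving that it lies between $(1-o(1))\sqrt n$ and $(2\sqrt3+o(1))\sqrt n$. The upper bound is obtained in polynomial time. It rests on a weighted version of a greedy algorithm of Garijo, Gonz\'alez and M\'arquez for distinguishing sets, and on their idea of exchanging the roles of the vertices that split a class and the vertices that form it. We also find the order of the largest functionality in terms of the number of edges and of the Euler genus, and its asymptotic value for graphs with no cycle of length four.
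\end{abstract}

\section{Introduction and preliminaries}\label{sec:intro}

Several graph parameters guarantee the existence of a vertex whose neighborhood has a short description. In a graph of small degeneracy one can list the neighbors of some vertex, and in a graph of small clique-width one can copy them, with a few corrections, from another vertex. Functionality covers both situations, since it allows the neighborhood to be any Boolean combination of other neighborhoods. Degeneracy and clique-width can be linear in the order of the graph, but Dvo\v{r}\'ak et al.~\cite{dvorak} discovered that functionality is always much smaller. Their work leaves open the basic extremal question on this parameter, which we answer here: {\em What is the order of magnitude of the largest functionality of a graph with $n$ vertices?} We begin with the definitions.

Let $G$ be a graph\footnote{All graphs are finite and simple, and they need not be connected. We write $n=|V(G)|$, and $N(u)$ and $N[u]=N(u)\cup\{u\}$ stand for the neighborhoods of a vertex $u$. The {\em degeneracy} of $G$ is the largest minimum degree of an induced subgraph of $G$. Logarithms are to base $2$, and $0\log 0=0$.}, let $v\in V(G)$ and let $S\subseteq V(G)\setminus\{v\}$. The vertex $v$ is a {\em function} of $S$ if, for every $x\notin S\cup\{v\}$, the set $N(x)\cap S$ determines whether $x$ is adjacent to $v$. The minimum cardinality of such a set $S$ is denoted by $\fun_G(v)$. The choice $S=N(v)$ shows that $\fun_G(v)$ is at most the degree of $v$. The {\em functionality} of $G$ is
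$$\fun(G)=\max_H\ \min_{v\in V(H)}\fun_H(v),$$
where $H$ runs over the nonempty induced subgraphs of $G$.

The notion goes back to the work of Atminas et al.~\cite{atminas} on implicit representations, where it is shown that hereditary classes of bounded functionality contain only $2^{O(n\log n)}$ graphs of order $n$. Alecu, Atminas and Lozin~\cite{alecu} started its study as a graph parameter. It has since been investigated for box intersection graphs~\cite{dallard} and for random graphs~\cite{dvorak,sylvester}. Let $\fun(n)$ be the largest functionality of a graph of order $n$. To our knowledge, the best bounds so far on this function are the following.

\begin{proposition}{\rm\cite{dvorak}}\label{known}
It holds that $\fun(n)=\Omega(\sqrt n)$ and $\fun(n)=O(\sqrt{n\log n})$.
\end{proposition}

Both this upper bound and ours are best explained in terms of distinguishing sets. A vertex $u$ is said to {\em distinguish} a pair $\{x,y\}$ when it belongs to the pair or is adjacent to exactly one of $x$ and $y$. A set distinguishes a pair when one of its vertices does, and it is a {\em distinguishing set} when it distinguishes all pairs of vertices. With this terminology, the definition above reads as follows.

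\begin{remark}\label{reformulation}
A vertex $v$ is a function of $S\subseteq V(G)\setminus\{v\}$ if and only if $S$ distinguishes every pair of $V(G)\setminus\{v\}$ that is distinguished by $v$.
\end{remark}

If two neighborhoods differ in at most $k$ vertices, then either of the two vertices is a function of at most $k+1$ others. Otherwise a random set of size $O((n/k)\log n)$ is distinguishing, as in Babai~\cite{babai}. Balancing the two cases gives the upper bound of Proposition~\ref{known}, and the logarithm comes from a union bound over all pairs.

Our starting point is a different construction of distinguishing sets, due to Garijo, Gonz\'alez and M\'arquez~\cite[Section~5]{garijo}. They enlarge a set $A$ greedily, adding vertices that split the classes of vertices not yet distinguished by $A$. Then they read the adjacencies in the opposite direction, and conclude that the members of the classes distinguish the vertices that split them. We use quantitative versions of both steps. A greedy algorithm produces classes that no vertex can split very much. When this is not enough to bound $\fun_G(v)$, we pick $v$ inside one of the troublesome classes and describe it by means of the other members of its class.

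Section~\ref{sec:lower} gives a lower bound on $\fun(n)$ which improves the constant in the construction of~\cite{dvorak}. In Section~\ref{sec:replacing} we introduce a local version of functionality and prove the lemma that performs the exchange of roles. Section~\ref{sec:greedy} contains the algorithm and the main result, namely $\fun(n)=\Theta(\sqrt n)$ (see Theorem~\ref{upper} and Corollary~\ref{main}). Section~\ref{sec:sparse} applies these bounds to three families of sparse graphs, and Section~\ref{sec:concluding} collects some open questions.

\section{A lower bound on $\fun(n)$}\label{sec:lower}

The lower bound of Proposition~\ref{known} is provided by the incidence graphs of projective planes. These graphs are regular of degree $(1+o(1))\sqrt{n/2}$, so their functionality cannot exceed this value. In this section we show that only the absence of cycles of length four matters. This lets us use a denser family and gain a factor $\sqrt2$.

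\begin{lemma}\label{C4lemma}
Let $G$ be a graph with minimum degree $\delta\geq1$ that does not contain $C_4$ as a subgraph. Then, every vertex $v$ satisfies
$$\fun_G(v)\geq\delta-1-\sqrt{2\delta}.$$
\end{lemma}

\begin{proof}
Suppose that $v$ is a function of $S$, and write $s=|S|$ and $k=\delta-s-1$. We must show that $k\leq\sqrt{2\delta}$, so we may assume that $k\geq2$. Two vertices of $G$ have at most one common neighbor. Hence, any vertex $u\neq v$ has at most two neighbors in $N[v]$, and at most $|S\setminus\{u\}|$ neighbors that are adjacent to a vertex of $S\setminus\{u\}$.

Call $u\in S$ {\em good} if some $z\notin S\cup N[v]$ satisfies $N(z)\cap S=\{u\}$, and {\em bad} otherwise. By the preceding count, a bad vertex has at least $\delta-2-(s-1)=k$ neighbors in $S$.

Let $w\in N(v)\setminus S$. If $N(w)\cap S=\emptyset$ then, since $\delta-2-s\geq1$, the same count gives a neighbor $z$ of $w$ with $z\notin S\cup N[v]$ and $N(z)\cap S=\emptyset$. The pair $\{w,z\}$ is then distinguished by $v$ but not by $S$, contradicting Remark~\ref{reformulation}. The same contradiction arises if $N(w)\cap S$ consists of a single good vertex. Thus, $w$ has a bad neighbor or two neighbors in $S$, and in the second case one of them lies outside $N(v)$.

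Every vertex of $S$ has at most one neighbor in $N(v)$. Therefore $|N(v)\setminus S|\leq|S\setminus N(v)|+b$, where $b$ is the number of bad vertices. This yields $\delta\leq s+b$, and so $b>k$. Take $k$ bad vertices $u_1,\dots,u_k$. Each $u_i$ has at least $k-(i-1)$ neighbors in $S$ that are adjacent to none of $u_1,\dots,u_{i-1}$. Consequently, $k(k+1)/2\leq s\leq\delta$, and $k\leq\sqrt{2\delta}$ follows.
\end{proof}

For a prime $q$, the {\em polarity graph} $G_q$ has as vertices the one-dimensional subspaces of $\mathbb F_q^3$, two distinct subspaces being adjacent if they are orthogonal~\cite{brown,ers}. It has $q^2+q+1$ vertices, all of degree $q$ or $q+1$. It contains no $C_4$, because exactly one vertex is orthogonal to two given ones.

\begin{theorem}\label{lower}
It holds that $\fun(n)\geq(1-o(1))\sqrt n$.
\end{theorem}

\begin{proof}
Let $q$ be the largest prime with $q^2+q+1\leq n$. The prime number theorem gives $q=(1-o(1))\sqrt n$. Add isolated vertices to $G_q$ until its order is $n$. The resulting graph has $G_q$ as an induced subgraph, so its functionality is at least $q-1-\sqrt{2q}$ by Lemma~\ref{C4lemma}.
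\end{proof}

\section{From distinguishing sets to replacing sets}\label{sec:replacing}

Remark~\ref{reformulation} suggests treating separately the pairs contained in different parts of the graph. This section develops the tools for doing so. Throughout, $G$ is an arbitrary graph of order $n$ and $V=V(G)$.

Given $v\in V$ and $X\subseteq V$, we say that a set $S\subseteq V\setminus\{v\}$ {\em replaces $v$ on $X$} if $S$ distinguishes every pair of $X\setminus\{v\}$ that is distinguished by $v$. Neither $v$ nor $S$ is required to lie in $X$. Let $f(v,X)$ be the minimum cardinality of such a set, so that $\fun_G(v)=f(v,V)$. The {\em $v$-sides} of $X$ are the sets $X\cap N(v)$ and $X\setminus N(v)$, and we write
$$\mu(v,X)=\min\{|X\cap N(v)|,\,|X\setminus N(v)|\}.$$

\subsection{Replacing most vertices on a given set}\label{subsec:most}

The first lemma is the standard entropy computation behind Han's inequality~\cite{han} and the edge-isoperimetric inequality for the hypercube. We prove it in the form that we need.

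\begin{lemma}\label{entropy}
Let $X,Y\subseteq V$. Then, there are sets $E_y\subseteq X\setminus\{y\}$, for $y\in Y$, such that $(Y\setminus\{y\})\cup E_y$ replaces $y$ on $X$ and
$$\sum_{y\in Y}|E_y|\leq\frac12|X|\log|X|.$$
\end{lemma}

\begin{proof}
Write $Y=\{y_1,\dots,y_s\}$. For $0\leq i\leq s$, let $\mathcal P_i$ be the partition of $X$ in which two vertices share a part when they have the same neighbors in $\{y_1,\dots,y_i\}$. To form $E_{y_i}$, take a smallest $y_i$-side of each part of $\mathcal P_{i-1}$, and delete $y_i$ from the union if it occurs there.

Consider a pair of $X\setminus\{y_i\}$ distinguished by $y_i$. If its vertices are in different parts of $\mathcal P_{i-1}$, then it is distinguished by one of $y_1,\dots,y_{i-1}$. Otherwise, one of its vertices belongs to $E_{y_i}$. This proves the first assertion.

For $0\leq a\leq k/2$ we have
$$k\log k-a\log a-(k-a)\log(k-a)\geq2a,$$
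since the left-hand side is concave in $a$ and equality holds at $a=0$ and at $a=k/2$. Hence, the numbers $h_i=\sum_{C\in\mathcal P_i}|C|\log|C|$ satisfy $h_{i-1}-h_i\geq2|E_{y_i}|$. The bound follows by adding these inequalities, as $h_0=|X|\log|X|$ and $h_s\geq0$.
\end{proof}

\begin{lemma}\label{local}
For every $X\subseteq V$ with $|X|=k\geq2$, the following statements hold:
\begin{enumerate}
\item\label{side} Every $v\in V$ satisfies $f(v,X)\leq\mu(v,X)$.
\item\label{twin} All but at most $2^k$ vertices $v\in V$ satisfy $f(v,X)\leq1$.
\item\label{root} All but at most $\sqrt{k\log k}$ vertices $v\in V$ satisfy $f(v,X)\leq\sqrt{2k\log k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we construct the replacing sets.
\begin{enumerate}
\item A smallest $v$-side of $X$, with $v$ deleted if it occurs there, meets every pair of $X\setminus\{v\}$ distinguished by $v$.

\item If $u\neq v$ and $N(u)\cap X=N(v)\cap X$, then $\{u\}$ replaces $v$ on $X$. Since $X$ has $2^k$ subsets, at most $2^k$ vertices $v$ have no such $u$.

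\item Let $\sigma=\sqrt{(k\log k)/2}$, and start with a list of all the vertices of $G$. While the list has at least $\lceil\sigma\rceil$ vertices, apply Lemma~\ref{entropy} to a set $Y$ of exactly $\lceil\sigma\rceil$ of them. Some $y\in Y$ has $|E_y|\leq\sigma^2/\lceil\sigma\rceil\leq\sigma$, and so
$$f(y,X)\leq\lceil\sigma\rceil-1+\sigma\leq2\sigma=\sqrt{2k\log k}.$$
Delete $y$ from the list and repeat. At most $\lceil\sigma\rceil-1\leq\sqrt{k\log k}$ vertices remain at the end.\qedhere
\end{enumerate}
\end{proof}

Statement~\ref{root} with $X=V$ already recovers the upper bound of Proposition~\ref{known}. We shall apply Statement~\ref{twin} to sets of logarithmic size, and Statement~\ref{root} to sets whose size is at least a fixed power of $n$. The sizes in between require another argument.

\subsection{Exchanging the roles of the two sets}\label{subsec:exchange}

So far, $f(v,X)$ has been compared with the way in which $v$ splits $X$. The next lemma compares it, on average over the vertices $v$ of a set $Z$, with the way in which the vertices of $X$ split $Z$. It is our counterpart of the reversal used in~\cite{garijo}, and it depends on the symmetry of the adjacency relation.

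\begin{lemma}\label{exchange}
Let $t$ be a positive integer and let $X,Z\subseteq V$ with $|Z|>2t$. Then,
$$\sum_{v\in Z}f(v,X)\leq|Z|^2+\Bigl(1+\frac{\log n}{2t}\Bigr)\sum_{u\in X}\min\{\mu(u,Z),t\}.$$
\end{lemma}

\begin{proof}
Let $M=\sum_{u\in X}\min\{\mu(u,Z),t\}$. For $v\in Z$, let $R_v$ be the set of vertices $u\in X$ such that the $u$-side of $Z$ containing $v$ has at most $t$ vertices. Since $|Z|>2t$, a vertex $u\in X$ belongs to exactly $\mu(u,Z)$ of the sets $R_v$ when $\mu(u,Z)\leq t$, and to none of them otherwise. Hence,
\begin{equation}\label{eqR}
\sum_{v\in Z}|R_v|\leq M.
\end{equation}
Now let $W=\{u\in X:\mu(u,Z)\geq t\}$, and observe that $|W|\leq M/t$. By Lemma~\ref{entropy}, there are sets $E_v\subseteq W\setminus\{v\}$, for $v\in Z$, such that $(Z\setminus\{v\})\cup E_v$ replaces $v$ on $W$ and
\begin{equation}\label{eqE}
\sum_{v\in Z}|E_v|\leq\frac12|W|\log n\leq\frac{\log n}{2t}M.
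\end{equation}

By (\ref{eqR}) and (\ref{eqE}), it suffices to prove that $(Z\cup R_v\cup E_v)\setminus\{v\}$ replaces $v$ on $X$ for every $v\in Z$. Let $x,y\in X\setminus\{v\}$ with $x\in N(v)$ and $y\notin N(v)$, and suppose that $Z\setminus\{v\}$ does not distinguish $\{x,y\}$. Then $N(x)\cap Z$ is obtained from $N(y)\cap Z$ by adding $v$. Write $j=|N(y)\cap Z|$, so that the $y$-sides of $Z$ have sizes $j$ and $|Z|-j$, and the $x$-sides have sizes $j+1$ and $|Z|-j-1$.

If $j+1\leq t$, then $x\in R_v$ because $v\in Z\cap N(x)$. If $|Z|-j\leq t$, then $y\in R_v$ because $v\in Z\setminus N(y)$. In both cases $R_v\setminus\{v\}$ distinguishes the pair. In the remaining case all four sides have at least $t$ vertices. Thus $x,y\in W$, and the pair is distinguished by $E_v$.
\end{proof}

\section{A greedy algorithm for finding a vertex of small functionality}\label{sec:greedy}

Garijo, Gonz\'alez and M\'arquez~\cite{garijo} used their algorithm to find a distinguishing set of size at most $\frac23n$ in every twin-free graph. Sets that are extremal with respect to the number of classes they create also appear in the work of Pikhurko, Veith and Verbitsky~\cite{pvv} on first order definability, and in that of Bousquet et al.~\cite{bousquet} on locating-dominating sets. Counting classes is not enough for our problem, since a vertex that splits only one class may still be expensive to replace on it. We therefore give each class a weight, which records its size truncated at four different scales.

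In this section $n$ is assumed to be sufficiently large, and all asymptotic estimates are uniform over the graphs $G$ of order $n$. Let $L=\lceil\log n\rceil$, and consider the integers
$$t_1=1,\qquad t_2=\max\{t\in\mathbb Z:4^t\leq\sqrt n/L^4\},\qquad t_3=\lceil n^{2/5}\rceil,\qquad t_4=\lceil n^{3/5}\rceil.$$
We have $t_2=(\frac14-o(1))L$ and $t_1<t_2<t_3<t_4$. We also set
$$c=1+\frac{L}{2t_2}=3+o(1),\qquad r=\bigl\lceil\sqrt{2(3+c)n}\,\bigr\rceil=(2\sqrt3+o(1))\sqrt n.$$

The {\em classes} of a set $A\subseteq V$ are the equivalence classes of the relation on $V$ given by $N(x)\cap A=N(y)\cap A$. In particular, $A$ distinguishes any two vertices lying in different classes. Define
$$w(k)=\min\{k,t_1\}+c\min\{k,t_2\}+\min\{k,t_3\}+\min\{k,t_4\},$$
and let $\Phi(A)$ be the sum of $w(|Z|)$ over all classes $Z$ of $A$. Since $w(k)\leq(3+c)k$, we have
\begin{equation}\label{eqPhi}
0\leq\Phi(A)\leq(3+c)n.
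\end{equation}
The algorithm accepts a vertex whenever it increases $\Phi$ by more than the unused part of the budget $r$.

\begin{algorithm}[ht]
\caption{}\label{algorithm}
\KwIn{A graph $G$ of order $n$.}
\KwOut{A set $A\subseteq V$ whose classes no vertex splits very much.}
\medskip
$A\leftarrow\emptyset$\\
\While{some $u\in V$ satisfies $\Phi(A\cup\{u\})-\Phi(A)>r-|A|$}
{$A\leftarrow A\cup\{u\}$}
\Return{$A$}
\end{algorithm}

\subsection{The classes produced by the algorithm}\label{subsec:classes}

We divide the classes $Z$ with at least two vertices into four {\em types}:
$$\begin{array}{llll}
\mbox{type 1:}&2\leq|Z|\leq2t_2,\qquad&\mbox{type 2:}&2t_2<|Z|\leq2t_3,\\[2pt]
\mbox{type 3:}&2t_3<|Z|\leq2t_4,\qquad&\mbox{type 4:}&2t_4<|Z|.
\end{array}$$
Note that a class of type $i$ has at least $2t_i$ vertices. For $u\in V$ and $1\leq i\leq4$, let
$$p_i(u)=\sum_{Z\text{ of type }i}\min\{\mu(u,Z),t_i\}.$$

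\begin{lemma}\label{stop}
Algorithm~\ref{algorithm} stops after fewer than $r$ iterations. The set $A$ that it returns and the classes of $A$ satisfy, for every $u\in V$,
$$|A|+p_1(u)+c\,p_2(u)+p_3(u)+p_4(u)\leq r.$$
\end{lemma}

\begin{proof}
In $r$ iterations, $\Phi$ would increase by more than $r+(r-1)+\dots+1>r^2/2\geq(3+c)n$, which contradicts~(\ref{eqPhi}).

Let $A$ be the output and let $u\in V$. The classes of $A\cup\{u\}$ are the nonempty $u$-sides of the classes of $A$. If a class $Z$ has $u$-sides of sizes $a\leq b$, then its contribution to $\Phi(A\cup\{u\})-\Phi(A)$ is the sum, with coefficients $1,c,1,1$, of the four nonnegative numbers
$$\min\{a,t_i\}+\min\{b,t_i\}-\min\{a+b,t_i\},\qquad1\leq i\leq4.$$
When $Z$ has type $i$ we have $b\geq t_i$, so the $i$-th of these numbers equals $\min\{\mu(u,Z),t_i\}$. Therefore,
$$p_1(u)+c\,p_2(u)+p_3(u)+p_4(u)\leq\Phi(A\cup\{u\})-\Phi(A)\leq r-|A|,$$
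where the second inequality is the stopping condition.
\end{proof}

From now on, $A$ is the output of Algorithm~\ref{algorithm} and $B$ is the union of its classes of type~2. The next lemma shows that, for almost every vertex, the classes outside $B$ are paid for by $p_1$, $p_3$ and $p_4$.

\begin{lemma}\label{outsideB}
There is a set $D\subseteq V$ with $|D|\leq2n/L^3$ such that every $v\in V\setminus D$ satisfies
$$\fun_G(v)\leq r+\frac{\sqrt n}{L}+f(v,B)-c\,p_2(v).$$
\end{lemma}

\begin{proof}
Given a class $Z$ of type $i\in\{1,3,4\}$, call a vertex $v$ {\em exceptional} for $Z$ if $f(v,Z)>t_i$. By Statement~\ref{side} of Lemma~\ref{local}, every other vertex $v$ satisfies
\begin{equation}\label{eqnormal}
f(v,Z)\leq\min\{\mu(v,Z),t_i\}.
\end{equation}

By Statement~\ref{twin} of the same lemma, a class of type 1 has at most $4^{t_2}\leq\sqrt n/L^4$ exceptional vertices. Let $e(v)$ be the total size of the classes of type 1 for which $v$ is exceptional. Then $\sum_{v\in V}e(v)\leq n\sqrt n/L^4$, and so the set $D_1=\{v\in V:e(v)>\sqrt n/L\}$ has at most $n/L^3$ vertices.

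Now let $Z$ be a class of size $k$ and type $i\in\{3,4\}$. For large $n$ we have $\sqrt{4t_4L}\leq t_3$ and $\sqrt{2nL}\leq t_4$, so $\sqrt{2k\log k}\leq t_i$ in both cases. By Statement~\ref{root} of Lemma~\ref{local} and the inequality $k\geq n^{2/5}$, the class $Z$ has at most $\sqrt{kL}\leq k\sqrt L/n^{1/5}$ exceptional vertices. Hence, the set $D_2$ of vertices that are exceptional for some class of type 3 or 4 has at most $n^{4/5}\sqrt L$ elements.

Let $D=A\cup D_1\cup D_2$. For large $n$,
$$|D|\leq r+n/L^3+n^{4/5}\sqrt L\leq2n/L^3.$$
Take $v\notin D$. Any pair of vertices is distinguished by $A$, or lies in $B$, or lies in a class of type 1, 3 or 4. Since $v\notin A$, we can replace $v$ on $V$ by the union of $A$, a set replacing $v$ on $B$, and sets replacing $v$ on each of those classes. We use~(\ref{eqnormal}) when $v$ is not exceptional for $Z$, and $f(v,Z)\leq|Z|$ when it is, which can only happen if $Z$ has type 1. This gives
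$$\fun_G(v)\leq|A|+f(v,B)+p_1(v)+p_3(v)+p_4(v)+e(v).$$
The result follows from Lemma~\ref{stop} and $e(v)\leq\sqrt n/L$.
\end{proof}

\subsection{An upper bound on $\fun(n)$}\label{subsec:upper}

It remains to find a vertex $v$ for which $c\,p_2(v)$ pays for $f(v,B)$. If $B$ is small there is almost nothing to pay, and if $B$ is large then Lemma~\ref{exchange} provides such a vertex inside $B$. This leads to the main result of the paper.

\begin{theorem}\label{upper}
Every graph $G$ of order $n$ has a vertex $v$ with
$$\fun_G(v)\leq(2\sqrt3+o(1))\sqrt n.$$
Moreover, such a vertex, together with a set of at most this size of which it is a function, can be computed in polynomial time.
\end{theorem}

\begin{proof}
Let $D$ be the set given by Lemma~\ref{outsideB}, and write $d(v)=f(v,B)-c\,p_2(v)$. By that lemma and the value of $r$, the bound holds as soon as some $v\notin D$ satisfies $d(v)\leq o(\sqrt n)$. The following two claims provide such a vertex.

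\begin{claim}
If $|B|<n/L^2$, then some $v\in V\setminus D$ satisfies $d(v)\leq\sqrt{2n/L}$.
\end{claim}

\begin{proof}
This is clear if $B=\emptyset$. Otherwise $|B|\geq2$ and $|B|\log|B|\leq n/L$. By Statement~\ref{root} of Lemma~\ref{local}, all but at most $\sqrt n$ vertices $v$ satisfy $f(v,B)\leq\sqrt{2n/L}$. One of them lies outside $D$ because $|D|+\sqrt n<n$, and $d(v)\leq f(v,B)$.
\end{proof}

\begin{claim}
If $|B|\geq n/L^2$, then some $v\in B\setminus D$ satisfies $d(v)\leq4t_3+4r/L$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{exchange}, with $t=t_2$ and $X=B$, to every class $Z$ of type 2. These classes partition $B$, and each has more than $2t_2$ and at most $2t_3$ vertices. Adding the resulting inequalities, we obtain
$$\sum_{v\in B}f(v,B)\leq2t_3|B|+c\sum_{u\in B}p_2(u).$$
Both sums run over the same set, so this says that $\sum_{v\in B}d(v)\leq2t_3|B|$. Further, Lemma~\ref{stop} gives $d(v)\geq-r$ for every vertex $v$, and $|D|\leq2n/L^3\leq2|B|/L$. Hence,
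$$\sum_{v\in B\setminus D}d(v)\leq2t_3|B|+r|D|\leq\Bigl(2t_3+\frac{2r}{L}\Bigr)|B|.$$
Since $|B\setminus D|\geq|B|/2$, some term of the last sum is at most $4t_3+4r/L$.
\end{proof}

Finally, we consider the running time. Algorithm~\ref{algorithm} is polynomial by Lemma~\ref{stop}, and so are the constructions in the proofs of Lemmas~\ref{entropy}, \ref{local} and~\ref{exchange}. For every vertex $v$, and every set $X$ that is either $B$ or a class of type 1, 3 or 4, record the smallest set replacing $v$ on $X$ that these constructions supply. Every upper bound on $f(v,X)$ used above came from one of them, so the argument remains valid when $f(v,X)$ is read as the size of the recorded set. It is therefore enough to form, for each $v\notin A$, the union of $A$ and the sets recorded for $v$, and to return a vertex for which this union is smallest.
\end{proof}

Given $\varepsilon>0$, Theorem~\ref{upper} provides an integer $n_0$ such that every induced subgraph $H$ of $G$ with at least $n_0$ vertices has a vertex $v$ with $\fun_H(v)\leq(2\sqrt3+\varepsilon)\sqrt n$. In smaller induced subgraphs all degrees are less than $n_0$. Together with Theorem~\ref{lower}, this closes the gap in Proposition~\ref{known}.

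\begin{corollary}\label{main}
It holds that
$$(1-o(1))\sqrt n\leq\fun(n)\leq(2\sqrt3+o(1))\sqrt n.$$
In particular, $\fun(n)=\Theta(\sqrt n)$.
\end{corollary}

\section{The problem restricted to sparse graphs}\label{sec:sparse}

Functionality is bounded above by degeneracy~\cite{alecu}, which gives the bounds $O(\sqrt m)$ for graphs with $m$ edges and $O(\sqrt g)$ for graphs of Euler genus $g\geq1$. We first show that degeneracy is asymptotically the right bound in the absence of $C_4$. Then we prove that the correct exponent in the other two cases is $1/3$.

\begin{theorem}\label{C4}
Let $G$ be a graph of degeneracy $d\geq1$ that does not contain $C_4$ as a subgraph. Then,
$$d-1-\sqrt{2d}\leq\fun(G)\leq d.$$
The largest functionality of such a graph of order $n$ is $(1+o(1))\sqrt n$.
\end{theorem}

\begin{proof}
The upper bound holds because $\fun_H(v)$ never exceeds the degree of $v$ in $H$. For the lower bound, apply Lemma~\ref{C4lemma} to an induced subgraph of minimum degree $d$. If this subgraph has order $k$, then counting paths of length two gives $k\binom d2\leq\binom k2$, and so $d\leq\sqrt n+1$. The graphs in the proof of Theorem~\ref{lower} contain no $C_4$, which completes the proof.
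\end{proof}

\begin{theorem}\label{edges}
The largest functionality of a graph with at most $m$ edges is $\Theta(m^{1/3})$, and the largest functionality of a graph of Euler genus at most $g$ is $\Theta(g^{1/3})$, as $m$ and $g$ tend to infinity.
\end{theorem}

\begin{proof}
By Corollary~\ref{main}, there is a constant $C$ with $\fun(k)\leq C\sqrt k$ for all $k$. Let $s=\fun(G)$, and let $H$ be an induced subgraph of $G$, say of order $k$, in which every vertex $v$ has $\fun_H(v)\geq s$. Then $k\geq s^2/C^2$, and $H$ has minimum degree at least $s$. If $G$ has at most $m$ edges, we obtain $m\geq sk/2\geq s^3/(2C^2)$. If $G$ has Euler genus at most $g$ and $s\geq12$, then Euler's formula yields $sk/2\leq3k+3g$, and so $g\geq sk/12\geq s^3/(12C^2)$. This proves both upper bounds.

The graph $G_q$ has $O(q^3)$ edges. It also has Euler genus $O(q^3)$, since it can be embedded by using one handle for each edge. By Lemma~\ref{C4lemma}, its functionality is at least $q-1-\sqrt{2q}$. The lower bounds follow by choosing, with Bertrand's postulate, a prime $q$ within a factor two of a sufficiently small constant multiple of $m^{1/3}$ or $g^{1/3}$, respectively.
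\end{proof}

\section{Concluding remarks and open questions}\label{sec:concluding}

We have shown that the largest functionality of a graph of order $n$ is $\Theta(\sqrt n)$, so that the graphs obtained from projective planes are extremal up to a constant factor. The proof refines a partition greedily until no vertex can increase its weight by much. Very small and very large classes are then handled directly, and classes of intermediate size are handled by choosing the vertex inside one of them.

The leading constant remains undetermined. We do not know whether $\fun(n)/\sqrt n$ converges, and we have no reason to think that $2\sqrt3$ is optimal. By Theorem~\ref{C4}, a lower bound with a constant larger than $1$ would need graphs that contain $C_4$.

A second question concerns typical vertices. By Lemma~\ref{local}, all but $o(n)$ vertices of any graph $G$ satisfy $\fun_G(v)=O(\sqrt{n\log n})$, while the vertex of Theorem~\ref{upper} may have to be taken from the set $B$. Do all but $o(n)$ vertices satisfy $\fun_G(v)=O(\sqrt n)$?

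Finally, our use of symmetry leaves open the corresponding problem for matrices. Does every $n\times n$ matrix of zeros and ones have a column that becomes a function of $O(\sqrt n)$ other columns after the deletion of $O(\sqrt n)$ rows?

\end{document}
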